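\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\overline{B}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Id}{\mathrm{Id}}

\title[A short proof for invariant manifolds]
{A Short Proof of the Existence of Topologically Normally Hyperbolic
Invariant Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Capi\'nski and Zgliczy\'nski proved that covering relations and cone
conditions for a homeomorphism and its inverse produce an invariant manifold,
with its stable and unstable manifolds, inside a prescribed region. We give a
shorter proof under the same assumptions. It does not iterate horizontal discs
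and contains no Lipschitz estimates. We count the points in which certain
compact sets meet a fixed family of flat discs. The covering relation gives at
least one point, the cones allow at most one, and compactness gives continuity.
The only tool beyond point set topology is Brouwer's theorem.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the invariant manifold theorem
of Capi\'nski and Zgliczy\'nski \cite[Theorem 4.7]{CZ}. That theorem locates a
topologically normally hyperbolic manifold in a given region of a vector
bundle, from assumptions which can be checked on a computer. Our proof saves
work in two places: 1) no class of discs or graphs satisfying cone conditions
has to be shown to be preserved by the map, 2) every continuity statement
follows from compactness, without an estimate.

We obtain the whole theorem. The map is only a homeomorphism, the dimensions are
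arbitrary, and the bundles need not be trivial or orientable. As in \cite{CZ},
the manifolds are of class $C^0$. Smoothness and invariant fibrations are
treated, under other assumptions, in \cite{CZ15,HPS}.

Proofs in the phase space usually push discs forward. In \cite{CZ,CS,CZ15,Z} one
introduces horizontal discs, which stretch across the region and lie in the
unstable cones, and shows that the image of such a disc again contains one. Over
a base manifold the successive images wander through the atlas. At each step
they have to be placed in a new chart, reparametrised and estimated.

We leave the discs where they are. They are flat, and each lies in a single
fibre. What moves is the set $Z_n$ of points which stay in the region for $n$
steps and then have zero unstable coordinate. If $Z_n$ is a continuous graph,
then one application of the covering relation shows that $Z_{n+1}$ meets every
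flat disc. It cannot meet one twice, because the cone conditions, applied along
the whole orbit segment, would keep the two final unstable coordinates apart.
Being compact, $Z_{n+1}$ is then a continuous graph as well. This is a form of
Hadamard's graph transform \cite{Ha} in which the induction hypothesis contains
no bound on slopes. The division of labour, with topology for existence and
cones for uniqueness, is that of McGehee \cite{McG} and of \cite{CZ}.

Sections \ref{sec:prel} and \ref{sec:ch} fix the notation and recall the setting
of \cite{CZ}. Section \ref{sec:main} contains the cone conditions, the theorem
and its proof. In Section \ref{sec:comp} we compare the proof with earlier ones
and record where its ingredients come from. Section \ref{sec:brouwer} states
Brouwer's theorem in the form that we need. Statements of \cite{CZ} are numbered
as in its arXiv version. None of its results is used.

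\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

The spaces $\R^u$ and $\R^s$ carry fixed norms, with closed unit balls $\B_u$
and $\B_s$. We allow $u=0$ and $s=0$, with $\R^0=\{0\}$. For a homeomorphism $f$
we put
\[
\inv(f,D)=\{q \mid f^n(q)\in D \text{ for all } n\in\mathbb{Z}\}.
\]
A sequence \emph{converges to} a compact set if it eventually stays in every
neighbourhood of that set.

\subsection{Vector bundles}

Let $\Lambda$ be a compact manifold of dimension $c$ without boundary. Let
$\xi_u$ and $\xi_s$ be Banach vector bundles over $\Lambda$. This means that
their fibres are normed, and that bundle charts map the fibres linearly and
isometrically onto $\R^u$ and $\R^s$. We write $E=\xi_u\oplus\xi_s$, denote the
projection by $p:E\to\Lambda$, and write points of $E$ as $(\lambda,x,y)$.

We fix a finite atlas $\{(\eta_i,U_i)\}_{i\in I}$ of $\Lambda$, together with a
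bundle chart of $\xi_u$ and of $\xi_s$ over each $U_i$. These give
homeomorphisms
\[
\tilde\eta_i:p^{-1}(U_i)\to\eta_i(U_i)\times\R^u\times\R^s,
\]
and the local coordinates are called $(\theta,x,y)$. We also fix a finite open
covering $\{V_j\}_{j\in J}$ of $\Lambda$, each member of which lies in some
$U_i$.

\section{Central hyperbolic sets, coverings and cones}\label{sec:ch}

This section describes the region in which the manifolds will be found and the
structures placed on it. Definitions \ref{def:ch}--\ref{def:cones} come from
\cite{CZ}, with the requirements that we do not need left out (see Remark
\ref{rem:weaker}).

\subsection{Central hyperbolic sets}

\begin{definition}\label{def:ch}
A \emph{ch-set} is a compact set $D\subset E$ together with a homeomorphism
$\phi:E\to E$ such that $p\circ\phi=p$ and
\[
\phi(D)=\{(\lambda,x,y)\in E \mid \|x\|\le1,\ \|y\|\le1\}.
\]
\end{definition}

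All assumptions on a map $f$ are imposed on $\phi\circ f\circ\phi^{-1}$, and the
conclusions of the main theorem are unaffected by this conjugation. We therefore
take $\phi=\Id$ from now on, and put
\[
D^-=D\cap\{\|x\|=1\},\qquad D^+=D\cap\{\|y\|=1\},\qquad D_j=D\cap p^{-1}(V_j).
\]
Then $\inte D=D\setminus(D^-\cup D^+)$.

\subsection{Covering relations}

\begin{definition}\label{def:cover}
Let $f:E\to E$ be continuous. We write $D\overset{f}{\Longrightarrow}D$ if for
every $j\in J$ there are $i,i'\in I$ with $V_j\subset U_i$, and a homotopy
$h_t:D_j\to p^{-1}(U_{i'})$, $t\in[0,1]$, such that $h_0=f|_{D_j}$ and
\begin{align}
h_t(D_j\cap D^-)\cap D&=\emptyset\qquad\text{for all }t,\label{eq:exit}\\
h_t(D_j)\cap D^+&=\emptyset\qquad\text{for all }t,\label{eq:entry}\\
\tilde\eta_{i'}\circ h_1\circ\tilde\eta_i^{-1}(\theta,x,y)&=(\theta^*,Ax,0).
\label{eq:end}
\end{align}
Here $\theta^*$ is a constant, and $A:\R^u\to\R^u$ is linear with $\|Ax\|>1$
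whenever $\|x\|=1$. In particular $A$ is invertible.
\end{definition}

\subsection{Cones, flat discs and graphs}

For each $i\in I$ let $\alpha_i,\beta_i,\gamma_i$ be positive definite quadratic
forms on $\R^u,\R^s,\R^c$, and put
\begin{align*}
Q_i(\theta,x,y)&=\alpha_i(x)-\beta_i(y)-\gamma_i(\theta),\\
Q_i^{inv}(\theta,x,y)&=-\alpha_i(x)+\beta_i(y)-\gamma_i(\theta).
\end{align*}
In the notation of \cite{CZ} these are $Q_{i,h}$ and $-Q_{i,v}$. For
$q,q'\in p^{-1}(U_i)$ we abbreviate
$Q_i(q,q')=Q_i(\tilde\eta_i(q)-\tilde\eta_i(q'))$, and likewise for $Q_i^{inv}$.

\begin{definition}\label{def:cones}
A pair $(V_j,U_i)$ is a \emph{cone enclosing pair} for $q\in D$ if
$p(q)\in V_j\subset U_i$ and the closure of
\[
\{z\in\R^c\times\B_u\times\B_s \mid
Q_i(z-\tilde\eta_i(q))>0 \text{ or } Q_i^{inv}(z-\tilde\eta_i(q))>0\}
\]
lies in $\eta_i(V_j)\times\B_u\times\B_s$. We call $D$ a \emph{ch-set with
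cones} if each of its points has a cone enclosing pair.
\end{definition}

The definition is symmetric in $u$ and $s$. We use it only through the following
consequence. If $(V_j,U_i)$ is a cone enclosing pair for $q$, then
\begin{equation}\label{eq:enclose}
q'\in D\cap p^{-1}(U_i)\ \text{ and }\ Q_i(q,q')>0
\quad\Longrightarrow\quad q'\in D_j .
\end{equation}

\begin{remark}\label{rem:weaker}
In \cite[Definitions 3.5 and 3.7]{CZ} it is also required that the homotopy
exist for all admissible $i,i'$, that the sets $V_j$ be contractible, and that
there be so-called cones chart pairs. We use none of this.
\end{remark}

The next definition takes the place of the horizontal and vertical discs of
\cite{CZ}. It involves neither cones nor charts. Let
$S=\{(\lambda,y)\in\xi_s \mid \|y\|\le1\}$.

\begin{definition}
A \emph{flat disc} is a fibre of the projection $D\to S$,
$(\lambda,x,y)\mapsto(\lambda,y)$. A \emph{graph} is a compact subset of $D$
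which meets every flat disc in exactly one point.
\end{definition}

A continuous bijection from a compact space onto a Hausdorff space is a
homeomorphism. Hence every graph has the form
\begin{equation}\label{eq:graph}
Z=\{(\lambda,w(\lambda,y),y)\mid(\lambda,y)\in S\},
\qquad w \text{ continuous},\quad\|w\|\le1 .
\end{equation}

\section{Cone conditions for maps and the main theorem}\label{sec:main}

The main result is Theorem \ref{th:main}. It rests on two lemmas, one for each
kind of assumption. Together they show that the points which never leave $D$ in
forward time form a graph. We first recall the assumptions on the map
\cite[Definitions 4.1 and 4.2]{CZ}. Throughout, $D$ is a ch-set with cones.

\begin{definition}\label{def:cc}
A continuous map $f:E\to E$ satisfies \emph{forward cone conditions} if
$D\overset{f}{\Longrightarrow}D$ and there is an $m>1$ with the following
property. Whenever $q,f(q)\in D$ and $(V_j,U_i)$ is a cone enclosing pair for
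$q$, there is a cone enclosing pair $(V_{j'},U_{i'})$ for $f(q)$ such that
$f(D_j)\subset p^{-1}(U_{i'})$ and
\[
Q_{i'}(f(z),f(z'))>m\,Q_i(z,z')
\]
for all distinct $z,z'\in D_j$ with $Q_i(z,z')\ge0$.

A homeomorphism $f$ satisfies \emph{backward cone conditions} if $f^{-1}$
satisfies forward cone conditions with $u$ and $s$ interchanged, and so with
$Q_i^{inv}$ in place of $Q_i$.
\end{definition}

The word ``distinct'' is tacit in \cite{CZ}; the strict inequality cannot hold
for $z=z'$. We will study the compact sets
\begin{gather*}
Z_0=D\cap\{x=0\},\qquad Z_{n+1}=D\cap f^{-1}(Z_n),\\
Z_\infty=\{q\mid f^k(q)\in D\text{ for all }k\ge0\}.
\end{gather*}

The first lemma says that within a fibre each of these sets avoids its own
unstable cones.

\begin{lemma}\label{lem:unique}
Assume that $f$ satisfies forward cone conditions, and let $0\le n\le\infty$.
Let $q,q'\in Z_n$ be distinct points with $p(q)=p(q')$, and let $(V_j,U_i)$ be a
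cone enclosing pair for $q$. Then $Q_i(q,q')<0$.
\end{lemma}

\begin{proof}
For $n=0$ the points differ only in $y$, and the claim is clear. Let $n\ge1$ and
suppose that $Q_i(q,q')\ge0$. Put $q_k=f^k(q)$ and $q_k'=f^k(q')$. These points
lie in $D$ for every integer $0\le k\le n$. Starting from $(j_0,i_0)=(j,i)$, we
choose cone enclosing pairs $(V_{j_k},U_{i_k})$ for $q_k$ such that
\begin{equation}\label{eq:ind}
q_k'\in D_{j_k},\qquad q_k\ne q_k',\qquad a_k:=Q_{i_k}(q_k,q_k')\ge0 .
\end{equation}
If \eqref{eq:ind} holds for some $k<n$, then Definition \ref{def:cc} provides a
pair for $q_{k+1}$ with $p(q'_{k+1})\in U_{i_{k+1}}$ and
\[
a_{k+1}>m\,a_k\ge0 .
\]
Thus $q_{k+1}\neq q'_{k+1}$, and $q'_{k+1}\in D_{j_{k+1}}$ by
\eqref{eq:enclose}. So the construction continues.

If $n<\infty$ we get $a_n>0$. But $q_n$ and $q_n'$ both have $x=0$, so
$a_n\le0$. If $n=\infty$ we get $a_k\ge m^{k-1}a_1\to\infty$. But $a_k$ is at
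most the maximum of the finitely many forms $\alpha_i$ on $2\B_u$. Both cases
are contradictory.
\end{proof}

The second lemma uses only the covering relation. It applies the map once, to a
disc lying in one fibre.

\begin{lemma}\label{lem:exist}
If $D\overset{f}{\Longrightarrow}D$ and $Z$ is a graph, then $f^{-1}(Z)$ meets
every flat disc.
\end{lemma}

\begin{proof}
The given disc lies in some $D_j$. Take $i$, $i'$ and $h_t$ from Definition
\ref{def:cover}. Parametrise the disc by its coordinate $x\in\B_u$ in the chart
$\tilde\eta_i$, and let
\[
(\theta_t(x),X_t(x),Y_t(x))
\]
be the image under $h_t$ of the point with parameter $x$, written in the chart
$\tilde\eta_{i'}$. By \eqref{eq:graph}, in this chart $Z$ consists of the points
$(\theta,w(\theta,v),v)$, where $w:\eta_{i'}(U_{i'})\times\B_s\to\B_u$ is
continuous. For $(x,v)\in\B_u\times\B_s$ put
\[
H_t(x,v)=\bigl(X_t(x)-(1-t)\,w(\theta_t(x),v),\ \ v-Y_t(x)\bigr).
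\]

Suppose that $H_t(x,v)=0$. Then $\|X_t(x)\|\le1$ and $\|Y_t(x)\|=\|v\|\le1$, so
the image point lies in $D$. Hence $\|x\|<1$ by \eqref{eq:exit}, and $\|v\|<1$
by \eqref{eq:entry}. Thus no $H_t$ vanishes on the boundary of $\B_u\times\B_s$.

By \eqref{eq:end}, $H_1(x,v)=(Ax,v)$ is a linear isomorphism. Brouwer's theorem
(Lemma \ref{lem:brouwer}) now gives a zero $(x,v)$ of $H_0$. The equation
$H_0(x,v)=0$ says that $f$ sends the point with parameter $x$ into $Z$.
\end{proof}

Combining the two lemmas we obtain the stable manifold.

\begin{theorem}\label{th:graph}
If $f$ satisfies forward cone conditions, then $Z_n$ is a graph for every
$0\le n\le\infty$.
\end{theorem}

\begin{proof}
Two distinct points of a flat disc differ only in $x$, so $Q_i(q,q')>0$ for them
in every chart. By Lemma \ref{lem:unique}, each $Z_n$ therefore meets each flat
disc at most once.

The set $Z_0$ is a graph. If $Z_n$ is a graph, then $Z_{n+1}$ meets every flat
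disc by Lemma \ref{lem:exist}, and so it is a graph too. Finally, in a given
flat disc take a point $z_n\in Z_n$ for each finite $n$, and let $z$ be an
accumulation point of this sequence. Since $f^k(z_n)\in D$ for $n\ge k$, we have
$f^k(z)\in D$ for every $k\ge 0$. So $Z_\infty$ meets the disc as well.
\end{proof}

We can now prove the theorem of Capi\'nski and Zgliczy\'nski.

\begin{theorem}\label{th:main}
Let $D$ be a ch-set with cones, and let $f:E\to E$ be a homeomorphism satisfying
forward and backward cone conditions. Then the following hold.
\begin{enumerate}
\item There is a continuous map $\chi:\Lambda\to\inte D$ with $p\circ\chi=\Id$
and $\chi(\Lambda)=\inv(f,D)$.
\item The sets
\begin{align*}
W^s&=\{q\mid f^n(q)\in D\text{ for all }n\ge0\},\\
W^u&=\{q\mid f^{-n}(q)\in D\text{ for all }n\ge0\}
\end{align*}
are $C^0$ submanifolds with boundary, of dimensions $c+s$ and $c+u$, and
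$W^u\cap W^s=\chi(\Lambda)$. The set $W^s$ (respectively $W^u$) consists exactly
of the points whose forward (respectively backward) orbit lies in $D$ and
converges to $\chi(\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in the proof in \cite{CZ}, the manifolds $W^s$ and $W^u$ are the local ones.
This is unavoidable, since the assumptions allow homoclinic orbits which leave
$D$. Because $\chi(\Lambda)\subset\inte D$, the set of all points of $E$ whose
forward orbit converges to $\chi(\Lambda)$ is $\bigcup_{n\ge0}f^{-n}(W^s)$. For
backward orbits it is $\bigcup_{n\ge0}f^{n}(W^u)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Theorem \ref{th:graph} to $f$, and to $f^{-1}$ with $u$ and $s$
interchanged. By \eqref{eq:graph},
\[
W^s=\{(\lambda,w^s(\lambda,y),y)\mid\|y\|\le1\},\qquad
W^u=\{(\lambda,x,w^u(\lambda,x))\mid\|x\|\le1\},
\]
where $w^s$ and $w^u$ are continuous and of norm at most $1$. As graphs of
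continuous sections over the closed unit ball bundles of $\xi_s$ and $\xi_u$,
these sets are $C^0$ submanifolds of the stated dimensions. By definition,
$W^u\cap W^s=\inv(f,D)$.

Fix $\lambda\in\Lambda$. The map $x\mapsto w^s(\lambda,w^u(\lambda,x))$ takes
the closed unit ball of the fibre of $\xi_u$ over $\lambda$ into itself. By
Brouwer's theorem it has a fixed point $x$, and then
$(\lambda,x,w^u(\lambda,x))\in W^u\cap W^s$. Suppose that $W^u\cap W^s$ contains
two distinct points $q,q'$ over $\lambda$, and take a cone enclosing pair
$(V_j,U_i)$ for $q$. Lemma \ref{lem:unique} for $f$ and for $f^{-1}$ gives
$Q_i(q,q')<0$ and $Q_i^{inv}(q,q')<0$. This is impossible, since the sum of
these two numbers is $-2\gamma_i(0)=0$.

So $p$ maps the compact set $\inv(f,D)$ bijectively onto $\Lambda$, and its
inverse $\chi$ is continuous. A point of $\inv(f,D)$ has its image and its
preimage in $D$. By \eqref{eq:exit} and \eqref{eq:entry} with $t=0$, it lies
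neither in $D^-$ nor in $D^+$. Hence $\chi(\Lambda)\subset\inte D$.

Finally, let $q\in W^s$, and let $z=\lim_l f^{n_l}(q)$ with $n_l\to\infty$. For
every $k\in\mathbb{Z}$ we have $f^k(z)=\lim_l f^{n_l+k}(q)\in D$, so
$z\in\chi(\Lambda)$. Since $D$ is compact, the forward orbit of $q$ converges to
$\chi(\Lambda)$. The same argument for $f^{-1}$ applies to $W^u$.
\end{proof}

\section{Comparison with earlier proofs}\label{sec:comp}

In \cite{CZ} the theorem is reached through horizontal and vertical discs with
cone conditions (Definitions 3.9--3.12) and the passage between discs and graphs
(Lemmas 3.13 and 3.14). One then proves that horizontal discs are preserved by
the map and its iterates (Lemmas 4.3 and 4.4), finds a surviving point on each
of them (Lemma 4.5), and assembles these points into vertical discs (Theorem
4.6). Here all of this is replaced by Lemmas \ref{lem:unique} and
\ref{lem:exist} and the induction in Theorem \ref{th:graph}. Only pairs of
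points are followed through the atlas. For this reason the contractibility of
the $V_j$ and the cones chart pairs are no longer needed.

Capi\'nski and Sim\'o \cite{CS} gave an earlier simplification, for trivial
bundles and with different covering conditions. They replace degree theory by a
continuity argument for embedded balls. They still show that horizontal discs
are preserved, recentre them in new charts by means of a separate assumption,
and derive continuity from Lipschitz bounds. Berger and Bounemoura \cite{BB}
apply Schauder's theorem to a space of Lipschitz graphs, for $C^1$ perturbations
of a map which already has an invariant manifold. Invariant sets, which need not
be manifolds, can be obtained from covering relations without cones. For smooth
bundles this is done with intersection numbers in \cite{CK}, and with the Conley
index in \cite{SC}.

The individual ingredients of our proof are known. The growth of the quadratic
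form in Lemma \ref{lem:unique} is the argument of \cite{Z} and
\cite[Lemma 4.5]{CZ}. The continuity of $\chi$ and the convergence of orbits are
obtained as in \cite{CZ}. The sets $Z_n$ are the usual approximations of a
centre-stable manifold. They also occur in \cite{CZ15}, where they are
constructed from images of horizontal discs. For isolating blocks in a product
space, the scheme of \cite{McG} is presented in \cite[Appendix C]{KZ}.

Lemma \ref{lem:exist} is a one step version, with a base variable added, of the
theorem of Wilczak and Zgliczy\'nski \cite{WZ} on connecting horizontal to
vertical discs. The auxiliary unknown $v$ is a standard device for covering
relations \cite{WZ,ZG}. We need it because \eqref{eq:exit} lets the image of
$D^-$ miss $D$ through either of the coordinates $x$ and $y$.

Our contribution is the way these ingredients are joined. Lemma \ref{lem:exist}
asks only for continuity of the graph. Continuity follows from uniqueness, and
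Lemma \ref{lem:unique} gives uniqueness directly from the orbits, with no
information about the shape of the previous graph. Thus no invariant class of
discs or of Lipschitz graphs is ever constructed.

\section{Brouwer's theorem}\label{sec:brouwer}

Let $K$ be the closed unit ball of a norm on $\R^d$, for instance
$K=\B_u\times\B_s$. Every continuous map $K\to K$ has a fixed point, and for
$d\ge1$ the sphere $\partial K$ is not contractible
\cite[Corollaries 2.14 and 2.15]{Hat}. We used the second fact in the following
familiar form.

\begin{lemma}\label{lem:brouwer}
Let $H:[0,1]\times K\to\R^d$ be continuous, with no zero on
$[0,1]\times\partial K$. If $H_1$ is the restriction of a linear isomorphism
$L$, then $H_0$ has a zero.
\end{lemma}

\begin{proof}
For $d=0$ there is nothing to prove. Let $d\ge1$ and suppose that $H_0$ has no
zero. The maps $z\mapsto H_{1-t}(z)$, followed by the maps
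$z\mapsto H_0((1-t)z)$, deform $L|_{\partial K}$ to a constant within
$\R^d\setminus\{0\}$. Composing with $L^{-1}$ and then with $z\mapsto z/\|z\|$
contracts $\partial K$ to a point, which is impossible.
\end{proof}

\end{document}
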